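\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}[1]{\langle\!\langle #1\rangle\!\rangle}
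\DeclareMathOperator{\diag}{diag}

\title[Global dynamics of an anisotropic micropolar fluid]{Convergence and generic selection for anisotropic micropolar fluids driven by a uniform microtorque}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an incompressible micropolar fluid on the three-torus whose microstructure is anisotropic and is driven by a constant microtorque. We show that every finite-energy weak solution converges in $L^2$ to a single time-periodic solution, in which each particle spins about one of its principal axes. For a dense $G_\delta$ set of initial data, every weak solution selects an axis of largest inertia at almost every point. No smallness or regularity is assumed. This proves, for generic data, a conjecture of Remond-Tiedrez and Tice, and it extends their instability theorem to a stability criterion for all of the limiting states.
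\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brief discussion of the model}

A micropolar fluid \cite{Eri66} carries a small rigid body at each of its points. The unknowns are the velocity $u$, the pressure $p$, the angular velocity $\omega$ of these bodies, and their microinertia $J$, a positive definite symmetric matrix. On $\T^3=\R^3/(2\pi\Z)^3$ and under the microtorque $\tau e_3$ they obey
\begin{equation}\label{eq:sys}
\begin{cases}
D_tu=(\mu+\kappa/2)\Delta u+\kappa\nabla\times\omega-\nabla p,\qquad \nabla\cdot u=0,\\
JD_t\omega+\omega\times J\omega=\kappa\nabla\times u-2\kappa\omega+(\alpha-\gamma)\nabla(\nabla\cdot\omega)+\gamma\Delta\omega+\tau e_3,\\
D_tJ=[\Omega,J].
\end{cases}
\end{equation}
Here $D_t=\partial_t+u\cdot\nabla$ and $\Omega v=\omega\times v$. The constants $\mu,\kappa,\alpha,\gamma,\tau$ are positive and otherwise arbitrary; our $\alpha,\gamma$ are the $\tilde\alpha,\tilde\gamma$ of \cite{RT19}. By Galilean invariance we take $u$ to have mean zero. We set $\sigma=\tau/(2\kappa)$ and let $R(t)$ be the rotation by the angle $\sigma t$ about $e_3$.

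The fluid is \emph{homogeneous} if $J$ takes its values in
\[
\cO=\{Q\Lambda Q^T:Q\in SO(3)\},\qquad \Lambda=\diag(\Lambda_1,\Lambda_2,\Lambda_3),\qquad \Lambda_1\ge\Lambda_2\ge\Lambda_3>0 .
\]
We assume that it is \emph{anisotropic}, that is, $\Lambda_1>\Lambda_3$. All three eigenvalues may be distinct.

If $J_\infty(x)$ is any field of microinertias that has $e_3$ as an eigenvector at almost every point, then
\begin{equation}\label{eq:ee}
u=0,\qquad \omega=\sigma e_3,\qquad J=R(t)J_\infty R(t)^T
\end{equation}
solves \eqref{eq:sys}. Following \cite{RT19} we call \eqref{eq:ee} an \emph{energetic equilibrium}. In the homogeneous case we call it a \emph{ground state} if $J_\infty e_3=\Lambda_1e_3$ almost everywhere.

Remond-Tiedrez and Tice studied microstructure with spectrum $\{\lambda,\lambda,\nu\}$, near the steady solution $X_{eq}=(0,\sigma e_3,\diag(\lambda,\lambda,\nu))$. They proved that $X_{eq}$ is unstable in $L^2$ in the oblong case $\lambda>\nu$ \cite{RT19}, and that it attracts small smooth perturbations in the oblate case $\nu>\lambda$ \cite{RT24}. In \cite[Section 2.3]{RT19} they conjectured that the global attractor is $X_{eq}$ in the oblate case, and the orbit of energetic equilibria with horizontal symmetry axis in the oblong case. In both cases the conjectured limits are ground states.

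\subsection{Statement of the main results}

We write $\theta=\omega-\sigma e_3$ and $U=(u,\theta)$. Let $\HH$ be the space of pairs $U\in L^2(\T^3;\R^3\times\R^3)$ for which $u$ is divergence-free with mean zero. Data $(U_0,J_0)$ are \emph{admissible} if $U_0\in\HH$ and $J_0$ is measurable and symmetric, with $c_0I\le J_0\le c_0^{-1}I$ for some $c_0>0$. Weak solutions are of Leray--Hopf type; see Definition \ref{def:weak}. They are not known to be unique, and our results apply to all of them.

\begin{thm}[Convergence]\label{thm:conv}
All admissible data have a global weak solution. Every weak solution converges to an energetic equilibrium: there is a field $J_\infty$, having $e_3$ as an eigenvector almost everywhere, such that
\[
\|u(t)\|_{L^2}+\|\omega(t)-\sigma e_3\|_{L^2}+\|J(t)-R(t)J_\infty R(t)^T\|_{L^2}\to0\quad\text{as }t\to\infty .
\]
If $J_0$ takes values in $\cO$, then so does $J_\infty$.
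\end{thm}

\begin{thm}[Generic selection of the ground state]\label{thm:gen}
Let $\mathcal X$ be any one of the complete metric spaces $L^2(\T^3;\cO)$, $L^\infty(\T^3;\cO)$, $C(\T^3;\cO)$. The data $(U_0,J_0)$ for which every weak solution converges to a ground state form a dense $G_\delta$ subset of $\HH\times\mathcal X$. For each fixed $U_0\in\HH$, the corresponding $J_0$ form a dense $G_\delta$ subset of $\mathcal X$.
\end{thm}

Consider the spectrum $\{\lambda,\lambda,\nu\}$. In the oblate case, Theorem \ref{thm:gen} says that generic solutions, of any size, converge to $X_{eq}$. In the oblong case they converge to
\[
J=\lambda I+(\nu-\lambda)\,n\otimes n,\qquad n=\big(\cos(\sigma t+\varphi(x)),\sin(\sigma t+\varphi(x)),0\big),
\]
for some measurable phase $\varphi$. These are the two conclusions conjectured in \cite{RT19}. The word ``generic'' cannot be removed, because the other energetic equilibria are themselves solutions.

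We call a solution \emph{stable} if weak solutions whose data are sufficiently close to its data in $\HH\times L^2(\T^3;\cO)$ stay arbitrarily close to it in that space for all $t\ge0$.

\begin{thm}[Stability criterion]\label{thm:stab}
A homogeneous energetic equilibrium is stable if and only if it is a ground state. If it is not a ground state, then there are $J_0^n\in L^\infty(\T^3;\cO)$, converging uniformly to its initial microinertia, such that every weak solution with data $(0,J_0^n)$ converges to a ground state.
\end{thm}

For $\lambda>\nu$ the state $X_{eq}$ is not a ground state, so this recovers its $L^2$ instability and also identifies where nearby solutions go; see Remark \ref{rmk:ode} for smooth perturbations. Theorem \ref{thm:stab} also gives the instability of the horizontal oblate configuration, which was conjectured in \cite{RT19}.

We do not prove a rate of convergence, nor genericity in Sobolev spaces of positive order.

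\section{Background, preliminaries, and discussion}

\subsection{Weak solutions}

We normalize the measure of $\T^3$ to be one, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and pairing of $L^2(\T^3)$. For rough $f$, the expression $D_tf$ means $\partial_tf+\nabla\cdot(f\otimes u)$. Set $L=-(\alpha-\gamma)\nabla\nabla\cdot{}-\gamma\Delta$ and
\[
\cA U=\big(-(\mu+\kappa/2)\Delta u-\kappa\nabla\times\theta,\ -\kappa\nabla\times u+2\kappa\theta+L\theta\big).
\]
Since $[\Omega,J]\omega=\omega\times J\omega$, the system \eqref{eq:sys} can be written as
\begin{equation}\label{eq:cons}
D_t(u,J\omega)+\cA U=(-\nabla p,0),\qquad D_tJ=[\Omega,J].
\end{equation}
The energy and the dissipation are
\begin{align*}
\cE&=\frac12\int_{\T^3}\big(|u|^2+J\theta\cdot\theta-\sigma^2J_{33}\big),\\
\cD&=\langle\cA U,U\rangle=\mu\|\nabla u\|^2+2\kappa\|\tfrac12\nabla\times u-\theta\|^2+\alpha\|\nabla\cdot\theta\|^2+\gamma\|\nabla\times\theta\|^2 .
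\end{align*}
On $\HH$ the dissipation is comparable to $\|U\|_{H^1}^2$. Smooth solutions satisfy $\cE'=-\cD$, as in \cite{RT19}. Indeed,
$D_t(J\omega)\cdot\theta=D_t(\frac12J\omega\cdot\omega-\sigma J\omega\cdot e_3)=\frac12D_t(J\theta\cdot\theta-\sigma^2J_{33})$.

\begin{definition}\label{def:weak}
A \emph{weak solution} with admissible data $(U_0,J_0)$ is a pair $X=(U,J)$ with the following properties.
\begin{enumerate}
\item $U\in L^\infty(0,\infty;\HH)\cap L^2(0,\infty;H^1)$ is weakly continuous in $L^2$, the field $J\in C([0,\infty);L^2)$ is bounded and symmetric, and $X(0)=(U_0,J_0)$.
\item The equations \eqref{eq:cons} hold in distributions, the equation for $u$ being tested against divergence-free fields.
\item $\cE(t)+\int_s^t\cD\le\cE(s)$ for $s=0$ and for almost every $s>0$, and for all $t\ge s$.
\end{enumerate}
\end{definition}

We use the following theorem of DiPerna and Lions \cite{DL89}. If $u\in L^1_{loc}W^{1,1}$ is divergence-free, $F$ is a bounded vector-valued field, and $D_tF\in L^1_{loc}$, then $D_t\beta(F)=\nabla\beta(F)D_tF$ for every $C^1$ function $\beta$, and $\beta(F)$ has the initial value $\beta(F(0))$.

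Given a weak solution, a bounded scalar $f$, vector $q$ or symmetric matrix $F$ is called \emph{passive} if, respectively,
\[
D_tf=0,\qquad D_tq=\omega\times q,\qquad D_tF=[\Omega,F].
\]
Each bounded initial value generates a unique passive field, which lies in $C([0,\infty);L^2)$ and has constant $L^2$ norm. Existence follows by regularizing $u$ and $\omega$, and the remaining claims follow from the chain rule. The chain rule also shows that scalar, cross and symmetrized tensor products of passive fields are passive, and that $\int\beta(f)$ is conserved for passive scalars $f$. In particular $J=\sum_i\lambda_i\,q_i\otimes q_i$, with passive eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ and a passive orthonormal frame $(q_i)$. Thus the bounds on $J_0$, and homogeneity, persist.

\begin{prop}[Existence and compactness]\label{prop:comp}
All admissible data have a weak solution. Let $X^n$ be weak solutions whose data share the constant $c_0$, with $U_0^n\to U_0$ strongly and $J_0^n\rightharpoonup J_0$ weakly in $L^2$. Then a subsequence converges to a weak solution $X$ with data $(U_0,J_0)$ in the following sense:
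\[
U^n\to U\text{ in }L^2_{loc}L^2,\qquad J^n(t)\rightharpoonup J(t)\text{ for all }t,\qquad \cE^n(t)\to\cE(t)\text{ for a.e. }t .
\]
Moreover, passive fields of $X^n$ whose initial values are uniformly bounded and converge in $L^2$ converge in $C([0,T];L^2)$, for every $T$, to the corresponding passive field of $X$.
\end{prop}

The proof is in Appendix \ref{app}.

\subsection{Previous work}

Most of the mathematical theory of micropolar fluids concerns scalar $J$; see \cite{Luk99}. The closest earlier results are the two local theorems \cite{RT19,RT24} described above. The energy identity, the energetic equilibria, and the expectation that the largest moment of inertia is preferred all come from \cite{RT19}. The theorem of \cite{RT24} gives algebraic decay rates for data that are small in high Sobolev norms, and our results do not recover those rates. We know of no earlier large-data result for \eqref{eq:sys}.

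An analogue with a single rigid body is Zhukovskii's problem of a body with a cavity filled by a viscous liquid. There, convergence of weak solutions to a permanent rotation was studied in \cite{DGMZ16}. Our problem has a continuum of bodies, which the flow could in principle mix. The difficulty of proving convergence in the presence of a continuum of equilibria is familiar from viscoelasticity \cite{Peg87,BS15}.

Several of our tools have precedents. Measuring the oscillation of a transported field by two-point kernels, and gaining from a sum over scales, are ideas of Ben Belgacem--Jabin \cite{BBJ13} and Bresch--Jabin \cite{BJ18}. Lemma \ref{lem:square} is an estimate of this known type; see also \cite{CDL08} and the heat flow approach of \cite{BCDJ26}. Lemma \ref{lem:dec} is in the spirit of Pego's change of variables \cite{Peg87}. Section \ref{sec:baire} borrows from the Baire category method for differential inclusions \cite{Cel80,DLS09} and from Ekeland's variational principle \cite{Eke74}.

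\subsection{Summary of techniques and plan of paper}

The dissipation is integrable in time, and this forces the torque $a=e_3\times Je_3$ to tend to zero weakly. Weak convergence says little about the orientation of the particles, so the main task is to show that the trajectory of $J$ is precompact in $L^2$. The usual transport estimates require $\nabla u$ to be integrable in time, whereas it is only known to be square integrable.

In Section \ref{sec:est} we show that $U$ is a time derivative plus an integrable remainder. Combined with a cancellation in the two-point correlation of $J$, this shows that the oscillation of $J$ at any scale changes by an amount controlled by the remaining dissipation, uniformly in the scale. Theorem \ref{thm:conv} is deduced in Section \ref{sec:conv}.

For Theorem \ref{thm:gen} we cannot use invariant manifolds, since the solutions are rough and possibly not unique. Instead we add to $J_0$ a rapid oscillation of amplitude $\eps$, which is almost invisible on any fixed time interval. If a set of particles of positive measure settles on a wrong axis, the oscillation is eventually amplified, and the final energy drops by much more than $\eps^2$. This is proved in Section \ref{sec:amp}. In Section \ref{sec:baire} we find, near any given datum, a datum at which the drop is at most a multiple of $\eps^2$.

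\subsection{Notation}

Implicit constants may depend on the physical parameters, on $c_0$, on an upper bound for $\|U_0\|$, and on the sup norms of the passive fields involved. We write $\Theta v=\theta\times v$. A tilde denotes the rotating frame: $\tilde q=R(t)^Tq$ for vectors and $\tilde F=R(t)^TFR(t)$ for matrices. Thus $\tilde\theta_3=\theta_3$, and $D_t\tilde F=[\tilde\Theta,\tilde F]$ if $F$ is passive.

We put $\delta_hf(x)=f(x+h)-f(x)$, so that $\|\delta_hf\|_{L^p}\le|h|\|\nabla f\|_{L^p}$. The bracket $\dd{\,\cdot\,}$ denotes integration over $(x,h)\in\T^3\times\R^3$. Let $G_r$ be the Gaussian on $\R^3$ with Fourier transform $e^{-r^2|k|^2}$. We measure the oscillation of $F$ at scales below $r$ by
\[
\cN_r(F)=\|F\|^2-\langle F,G_r*F\rangle=\sum_{k\in\Z^3}\big(1-e^{-r^2|k|^2}\big)|\hat F(k)|^2 .
\]
This quantity is nondecreasing in $r$, and it tends to $0$ as $r\to0$, uniformly on compact subsets of $L^2$. By Plancherel's theorem,
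\begin{equation}\label{eq:N}
\|F-G_r*F\|^2\le\cN_r(F),\quad \|G_r*F\|^2\le\|F\|^2-\cN_r(F),\quad \|\delta_{rh}F\|^2\lesssim(1+|h|^2)\cN_r(F).
\end{equation}

\section{Estimates that are uniform in time}\label{sec:est}

Throughout this section $X$ is a weak solution. We set $a=e_3\times Je_3$ and
\begin{gather*}
\cT(s)=\int_s^\infty\cD,\qquad \cI=\|U\|_{H^1}^2+\|a\|_{H^{-1}}^2,\qquad \cB=\|U\|+\|a\|_{H^{-1}},\\
\cR(s,t)=\cB(s)+\cB(t)+\cT(s).
\end{gather*}
Since $J$ is bounded, the energy inequality gives $\cT(0)+\sup_t\|U(t)\|\lesssim1$.

\subsection{The torque and the velocities}

The equation for $J$ implies $D_t(Je_3)=\sigma a+[\Theta,J]e_3$. Consequently
\begin{gather}
D_t(J\theta)+L\theta+\sigma^2a=\kappa\nabla\times u-2\kappa\theta-\sigma[\Theta,J]e_3,\label{eq:theta}\\
|D_t\tilde a|\lesssim|\theta|,\qquad D_tJ_{33}=-2\,\theta\cdot a.\label{eq:a}
\end{gather}

\begin{lemma}[Control of the torque]\label{lem:torque}
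For $s\ge0$ we have $\int_s^\infty\cI\lesssim\cT(s)$. For $1\le s\le t$ we have $\cR(s,t)\lesssim\cT(s-1)^{1/4}$.
\end{lemma}

\begin{proof}
By \eqref{eq:a}, $\|\partial_t\tilde a\|_{H^{-1}}\lesssim\|U\|$. Fix $\beta\in C_c^\infty(0,1)$ with integral one, and let $\psi\in H^1$. Testing \eqref{eq:theta} against $\beta(t'-t)R(t')\psi$ gives
\[
\Big|\int\beta(t'-t)\langle\tilde a(t'),\psi\rangle\,dt'\Big|\lesssim\|\psi\|_{H^1}\int_t^{t+1}\big(\|U\|_{H^1}+\|U\|_{L^4}^2\big).
\]
Since $H^1\subset L^4$ and $\cT(0)\lesssim1$, these two facts yield
\[
\|a(t)\|_{H^{-1}}^2\lesssim\int_t^{t+1}\cD .
\]
Integrating in $t$ proves the first claim.

The energy inequality and \eqref{eq:a} give $\|U(t)\|^2\lesssim\|U(t')\|^2+\int_{t'}^t\|\theta\|$ for almost every $t'<t$. Averaging over $t'\in(t-1,t)$ yields $\|U(t)\|^2\lesssim\cT(t-1)^{1/2}$. The second claim follows.
\end{proof}

\begin{lemma}[Decomposition of the velocities]\label{lem:dec}
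We can write $u=\partial_t\xi+v$ and $\theta=\partial_t\zeta+\vartheta$, where
\[
\|\xi\|_{H^2}+\|\zeta\|_{H^1}\lesssim\cB,\qquad \|v\|_{W^{1,1}}+\|\vartheta\|_{L^1}\lesssim\cI .
\]
\end{lemma}

\begin{proof}
Let $b=a\times e_3$, so that $Je_3=b+J_{33}e_3$, and let $y=J\theta+\sigma b$. By \eqref{eq:a},
\[
D_t(J\omega)=D_ty-2\sigma(\theta\cdot a)e_3 .
\]
Let $\cA^{-1}$ denote the projection onto $\HH$ followed by the inverse of $\cA$. By \eqref{eq:cons}, the decomposition holds with
\[
(\xi,\zeta)=-\cA^{-1}(u,y),\qquad (v,\vartheta)=-\cA^{-1}\big(\nabla\cdot(u\otimes u),\ \nabla\cdot(y\otimes u)-2\sigma(\theta\cdot a)e_3\big).
\]

At a frequency $k$, the operator $\cA^{-1}$ multiplies the part of $\hat\theta$ parallel to $k$ by $(2\kappa+\alpha|k|^2)^{-1}$; at $k=0$ this applies to all of $\hat\theta$. On pairs orthogonal to $k\ne0$ it acts by
\[
\frac1{|k|^2\big(2\mu\kappa+(\mu+\kappa/2)\gamma|k|^2\big)}
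\begin{pmatrix}2\kappa+\gamma|k|^2&i\kappa\,k\times\\ i\kappa\,k\times&(\mu+\kappa/2)|k|^2\end{pmatrix}.
\]
The diagonal blocks therefore have order $-2$, and the off-diagonal blocks have order $-3$. Since $\|y\|_{H^{-1}}\lesssim\cB$, this proves the bound on $(\xi,\zeta)$.

The estimate $\|f\psi\|_{H^1}\lesssim\|f\|_{H^1}\|\psi\|_{W^{1,4}}$ shows, by duality, that multiplication maps $H^1\times H^{-1}$ into $W^{-1,4/3}$. Hence
\[
\|u\otimes u\|_{L^{4/3}}+\|y\otimes u\|_{W^{-1,4/3}}+\|\theta\cdot a\|_{W^{-1,4/3}}\lesssim\cI .
\]
The Mikhlin multiplier theorem on the torus now gives $\|v\|_{W^{1,4/3}}+\|\vartheta\|_{L^{4/3}}\lesssim\cI$.
\end{proof}

\subsection{Two-point averaging}

We call a scalar field $f$ \emph{slow} if $|f|\lesssim1$ and $|D_tf|\lesssim|\theta|$. The entries of passive fields, written in the rotating frame, are slow. For slow $f_1,f_2$ we put
\[
\rho=f_1(x)f_2(x+h),\qquad \dot\rho=(D_tf_1)(x)\,f_2(x+h)+f_1(x)\,(D_tf_2)(x+h).
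\]
For a vector field $\xi$ on $\T^3$, let $\cL_\xi=\xi(x)\cdot\nabla_x+\delta_h\xi(x)\cdot\nabla_h$. The product of the equations for $f_1$ and $f_2$ gives
\begin{equation}\label{eq:two}
\frac{d}{dt}\dd{\rho\Psi}=\dd{\dot\rho\,\Psi+\rho\,(\partial_t+\cL_u)\Psi}
\end{equation}
for test functions $\Psi(t,x,h)$ that decay rapidly in $h$. For a Schwartz function $K$ on $\R^3$ we define
\[
[K]=\int_{\R^3}\big(|K|+|h||\nabla K|+|h|^2|\nabla^2K|\big)\,dh .
\]
This norm is invariant under $K\mapsto r^{-3}K(\cdot/r)$.

\begin{lemma}[Averaging]\label{lem:avg}
Let $\Psi=\chi(x)K(h)$ and $0\le s\le t$. Then
\begin{align}
\Big|\dd{\rho\Psi}\big|_s^t-\int_s^t\dd{\dot\rho\,\Psi}\Big|&\lesssim\|\chi\|_{C^2}[K]\,\cR(s,t),\label{eq:avg1}\\
\Big|\int_s^t\dd{\theta_3(x)\rho\Psi}\Big|+\Big|\int_s^t\dd{\theta_3(x+h)\rho\Psi}\Big|&\lesssim\|\chi\|_{C^2}[K]\,\cR(s,t).\label{eq:avg2}
\end{align}
\end{lemma}

\begin{proof}
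Normalize $\|\chi\|_{C^2}[K]=1$. For any vector field $\xi$,
\begin{equation}\label{eq:L1}
\int_{\R^3}\|\cL_\xi\Psi\|_{L^p_x}\,dh\lesssim\|\xi\|_{W^{1,p}} .
\end{equation}
Moreover $\cL_u\cL_\xi\Psi=\cL_{u\cdot\nabla\xi}\Psi+\nabla^2_{x,h}\Psi\,[(u,\delta_hu),(\xi,\delta_h\xi)]$, so that
\begin{equation}\label{eq:L2}
\dd{|\cL_u\cL_\xi\Psi|}\lesssim\|u\|_{H^1}\|\xi\|_{H^2}.
\end{equation}

By \eqref{eq:two}, the left side of \eqref{eq:avg1} is $|\int_s^t\dd{\rho\cL_u\Psi}|$. We insert $u=\partial_t\xi+v$ and apply \eqref{eq:two} with the test function $\cL_\xi\Psi$. This gives
\[
\dd{\rho\cL_u\Psi}=\frac d{dt}\dd{\rho\cL_\xi\Psi}+\dd{\rho\cL_v\Psi-\dot\rho\,\cL_\xi\Psi-\rho\cL_u\cL_\xi\Psi}.
\]
This step is justified by mollifying $\xi$ in space and using \eqref{eq:L1} and \eqref{eq:L2}. By those bounds and Lemma \ref{lem:dec}, the first bracket on the right is $O(\cB)$ and the second is $O(\cI)$. Lemma \ref{lem:torque} then gives \eqref{eq:avg1}.

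In the same way, the test function $\zeta_3(x)\Psi$ yields
\[
\dd{\theta_3\rho\Psi}=\frac d{dt}\dd{\zeta_3\rho\Psi}+\dd{\vartheta_3\rho\Psi-\zeta_3\dot\rho\,\Psi-(u\cdot\nabla\zeta_3)\rho\Psi-\zeta_3\rho\cL_u\Psi}.
\]
The brackets are again $O(\cB)$ and $O(\cI)$. The same computation applies at the point $x+h$, because $\cL_u(\zeta_3(x+h))=(u\cdot\nabla\zeta_3)(x+h)$.
\end{proof}

If $F$ and $F'$ are passive matrices, then $\rho=F(x+h):F'(x)$ is unchanged in the rotating frame, so it is a sum of products of slow fields. The antisymmetry of $[\Theta,\cdot\,]$ gives
\begin{equation}\label{eq:cancel}
\dot\rho=[\delta_h\Theta(x),F(x+h)]:F'(x).
\end{equation}
Only the difference $\delta_h\theta$ appears here. This is the cancellation on which the next result rests.

\subsection{Control of oscillations}

\begin{prop}[Uniform control at every scale]\label{prop:osc}
Let $F$ be $J$ or a passive scalar. For all $r>0$ and $0\le s\le t$,
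\[
|\cN_r(F(t))-\cN_r(F(s))|\lesssim\cR(s,t),
\]
with a constant independent of $r$.
\end{prop}

\begin{proof}
Since $\|F\|$ is conserved, we must bound the increment of $\dd{\rho\,G_r}$, where $\rho=F(x+h):F(x)$. For a passive scalar $\dot\rho=0$, and \eqref{eq:avg1} suffices.

For $F=J$ it remains to bound $\int_s^t\dd{\dot\rho\,G_r}$, with $\dot\rho$ given by \eqref{eq:cancel}. The contribution of $\delta_h\theta_3$ is a linear combination of the terms in \eqref{eq:avg2}, as one sees in the rotating frame.

For the rest, split a symmetric matrix as $B=B^d+B^o$, where $B^o$ consists of the entries $13,23,31,32$. If $\Theta'$ is associated with a horizontal vector, then $[\Theta',\cdot\,]$ exchanges the two types. Hence
\[
[\Theta',B]:B'=[\Theta',B^o]:(B')^d+[\Theta',B^d]:(B')^o .
\]
The entries of $J^o$ are, up to sign, those of $a$. Using the symmetry $(x,h)\mapsto(x+h,-h)$, the contribution of the horizontal part of $\delta_h\theta$ is therefore a linear combination of terms $\langle a_j,\Gamma\rangle$, where
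\[
\Gamma(x)=\int G_r(h)\,\delta_h\theta_i(x)\,J_{kl}(x+h)\,dh .
\]
We can differentiate $\Gamma$ without differentiating $J$:
\[
\nabla\Gamma=-\int\nabla G_r(h)\,\delta_h\theta_i(x)\,J_{kl}(x+h)\,dh-(\nabla\theta_i)\,(G_r*J_{kl}).
\]
Thus $\|\Gamma\|_{H^1}\lesssim\|\theta\|_{H^1}$ uniformly in $r$, and so $|\langle a_j,\Gamma\rangle|\lesssim\cI$. Lemma \ref{lem:torque} completes the proof.
\end{proof}

On a bounded time interval the dissipation need not be small, and we use the following substitute.

\begin{lemma}[Summation over scales]\label{lem:square}
Let $w$ be a passive scalar with $|w|\le1$. For all $\ell,S>0$,
\[
\sum_{n\in\Z}\big|\cN_{2^n\ell}(w(S))-\cN_{2^n\ell}(w(0))\big|^2\lesssim S .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:two}, $\frac d{dt}\cN_r(w)=-\dd{w(x)w(x+h)\,\delta_hu\cdot\nabla G_r}$. Split $u=u^<+u^>$, where $u^<$ contains the frequencies $|k|\le1/r$. The contribution of $u^>$ is $O(r^{-1}\|u^>\|)$. Replacing $\delta_hu^<$ by $(h\cdot\nabla)u^<$ produces an error $O(r\|\nabla^2u^<\|)$. In the remaining term we use
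\[
h_i\partial_lG_r=-2r^2\partial_i\partial_lG_r-\delta_{il}G_r
\]
and $\nabla\cdot u^<=0$. We obtain
\[
\Big|\frac d{dt}\cN_r(w)\Big|\lesssim r^{-1}\|u^>\|+r\|\nabla^2u^<\|+\|\nabla u\|\,\|r^2\nabla^2G_r*w\| .
\]
By Plancherel's theorem, the squares of the right side, summed over $r=2^n\ell$, are $O(\|\nabla u\|^2)$. Integrate over $(0,S)$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Convergence to an energetic equilibrium}\label{sec:conv}

\begin{prop}[Cauchy estimate]\label{prop:cauchy}
Let $F$ be $\tilde J$ or a passive scalar. For $r>0$ and $1\le s_0\le s\le t$,
\begin{equation}\label{eq:cauchy}
\|F(t)-F(s)\|^2\le C\cN_r(F(s_0))+C\cT(s_0-1)^{1/4}+C_r\cT(s-1)^{1/2},
\end{equation}
where $C$ does not depend on $r$.
\end{prop}

\begin{proof}
We first show that each entry $f$ of $F$ satisfies
\begin{equation}\label{eq:weak}
|\langle f(t)-f(s),\chi\rangle|\lesssim\|\chi\|_{C^2}\cR(s,t).
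\end{equation}
For the entries of $\tilde J^o$ this follows from $\|a\|_{H^{-1}}\le\cB$. For the other entries, and for passive scalars, we apply \eqref{eq:avg1} with $f_1=f$, $f_2=1$ and $K=G_1$. It then remains to bound $\int_s^t\langle D_tf,\chi\rangle$.

For a passive scalar this vanishes. For an entry of $\tilde J^d$, the function $D_tf$ is a linear combination of products $\theta_3\tilde J_{kl}$ and $\tilde\theta_i\tilde a_j$. The former are handled by \eqref{eq:avg2}. The latter satisfy $|\langle\tilde a_j,\chi\tilde\theta_i\rangle|\lesssim\|\chi\|_{C^1}\cI$. This proves \eqref{eq:weak}.

Taking for $\chi$ the translates of the periodization of $G_r$, we find $\|G_r*(F(t)-F(s))\|\le C_r\cR(s,t)$. By \eqref{eq:N}, Proposition \ref{prop:osc}, and the identity $\cN_r(\tilde J)=\cN_r(J)$,
\[
\|F(t')-G_r*F(t')\|^2\le\cN_r(F(s_0))+C\cR(s_0,t')\qquad\text{for }t'=s,t .
\]
Now apply Lemma \ref{lem:torque}.
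\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Existence is part of Proposition \ref{prop:comp}. In \eqref{eq:cauchy} let $s\to\infty$, then $r\to0$, and then $s_0\to\infty$. This shows that $\tilde J(t)$ converges in $L^2$ to some $J_\infty$. Lemma \ref{lem:torque} gives $\cB(t)\to0$. Therefore $U(t)\to0$ in $L^2$ and $e_3\times J_\infty e_3=0$. The last assertion holds because $\cO$ is closed.
\end{proof}

The same argument shows that every passive scalar converges in $L^2$. Theorem \ref{thm:conv} also shows that the limit
\begin{equation}\label{eq:Einf}
\cE_\infty(X)=\lim_{t\to\infty}\cE(t)=-\frac{\sigma^2}2\int_{\T^3}(J_\infty)_{33}
\end{equation}
exists. By the energy inequality, $\cT(s)\le\cE(s)-\cE_\infty(X)$ for $s=0$ and for almost every $s>0$. We define
\[
\cV(U_0,J_0)=\sup\{\cE_\infty(X):X\text{ is a weak solution with data }(U_0,J_0)\}.
\]

\begin{lemma}[Dependence on the data]\label{lem:dep}
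Let $X^n\to X$ as in Proposition \ref{prop:comp}.
\begin{enumerate}
\item We have $\limsup_n\cE_\infty(X^n)\le\cE_\infty(X)$. Consequently, on data with a fixed constant $c_0$, the function $\cV$ is upper semicontinuous under strong convergence of $U_0$ and weak convergence of $J_0$.
\item Suppose also that $J_0^n\to J_0$ strongly in $L^2$ and that $\cE_\infty(X^n)\to\cE_\infty(X)$. Then
\[
\lim_{s\to\infty}\limsup_{n\to\infty}\cT^n(s)=0\qquad\text{and}\qquad\sup_{t\ge0}\|J^n(t)-J(t)\|\to0 .
\]
Passive scalars with a fixed initial value also converge in $L^2$, uniformly in $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost every $s$ we have $\cT^n(s)+\cE_\infty(X^n)\le\cE^n(s)$ and $\cE^n(s)\to\cE(s)$. Letting $n\to\infty$ and then $s\to\infty$ proves the inequality in (1) and the first claim of (2). Applying that inequality to nearly maximizing solutions gives the semicontinuity of $\cV$.

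In (2) the fields converge uniformly on bounded time intervals, by Proposition \ref{prop:comp}. Apply \eqref{eq:cauchy} to $X^n$, and let $n\to\infty$, $s\to\infty$, $r\to0$ and $s_0\to\infty$, in this order. We find that $\limsup_n\sup_{t\ge s}\|F^n(t)-F^n(s)\|\to0$ as $s\to\infty$. Since $F(t)$ converges as $t\to\infty$, the uniform convergence follows.
\end{proof}

\section{Amplification of small oscillations}\label{sec:amp}

In this section $(U_0,J_0)$ are admissible data, which need not be homogeneous. Write $J_0=\sum_i\lambda_{i,0}\,q_{i,0}\otimes q_{i,0}$, with decreasingly ordered eigenvalues and a measurable orthonormal frame. Let $E\subset\T^3$ be a measurable set on which both gaps $\lambda_{i,0}-\lambda_{i+1,0}$ are at least some $c>0$. Define
\begin{equation}\label{eq:H}
H_0=\mathbf 1_E\sum_{i=2,3}(q_{1,0}\otimes q_{i,0}+q_{i,0}\otimes q_{1,0}),\qquad w_N(x)=\operatorname{sgn}\sin(Nx_1).
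\end{equation}
Note that $w_NH_0\rightharpoonup0$ as $N\to\infty$.

\begin{prop}[Amplification]\label{prop:amp}
Suppose that there is $M>0$ such that, for all small $\eps>0$,
\begin{equation}\label{eq:hyp}
\limsup_{N\to\infty}\cV(U_0,J_0+\eps w_NH_0)>\cV(U_0,J_0)-M\eps^2 .
\end{equation}
Then $\cV(U_0,J_0)\le-\frac{\sigma^2}2\int_E\lambda_{1,0}$.
\end{prop}

\begin{proof}
Write $\cV_0=\cV(U_0,J_0)$, and suppose that the conclusion fails. In this proof constants may also depend on $M$, on $c$, and on fixed test functions.

Consider a weak solution with data $(U_0,J_0+\eps w_NH_0)$. Let $\bar J,H,w,\iota,\lambda_i,q_i$ be its passive fields with initial values $J_0,H_0,w_N,\mathbf 1_E,\lambda_{i,0},q_{i,0}$. By uniqueness of passive fields,
\[
J=\bar J+\eps wH,\qquad \bar J=\sum_i\lambda_i\,q_i\otimes q_i,\qquad H=\iota\sum_{i=2,3}(q_1\otimes q_i+q_i\otimes q_1).
\]
Moreover $|w|=1$ and $\iota\in\{0,1\}$, and the gaps between the $\lambda_i$ are at least $c$ wherever $\iota=1$.

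\smallskip\noindent\textbf{Step 1: Choice of solutions.}
Let $\eps_j\to0$, and fix $\eps=\eps_j$ for the moment. By \eqref{eq:hyp}, for infinitely many $N$ there is such a solution $X^N$ with $\cE_\infty(X^N)>\cV_0-M\eps^2$. Along a subsequence, $X^N$ converges to a solution with data $(U_0,J_0)$, whose final energy is at most $\cV_0$. We can therefore choose $T'\ge j$ such that, for all large $N$ in the subsequence, $\cE^N(T')\le\cV_0+\eps^2$ and the energy inequality holds from $T'$. It follows that $\cT^N(T')\le(M+1)\eps^2$.

The initial values of $\bar J$ and $H$ do not depend on $N$. By Proposition \ref{prop:comp}, their values for $t\le T'+\eps^{-2}$ and all $N$ in the subsequence lie in a compact subset of $L^2$. Choose $N$ so large that $\ell=1/N\le\eps$ and $\cN_\ell\le\eps^4$ on this compact set. By Lemma \ref{lem:torque} there is $T\in[T',T'+\eps^{-2}]$ with $\cI(T)\lesssim\eps^4$.

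We have obtained solutions $X^j$, scales $\ell_j\le\eps_j$, and times $T_j\to\infty$. Dropping the index $j$ where convenient, they satisfy $\cE_\infty(X^j)>\cV_0-M\eps^2$ and
\begin{equation}\label{eq:choice}
\cT(T)+\cB(T)\lesssim\eps^2,\qquad \cN_\ell(\bar J(T))+\cN_\ell(H(T))\le2\eps^4 .
\end{equation}
All limits below are taken as $j\to\infty$, along subsequences.

\smallskip\noindent\textbf{Step 2: The unstable set.}
The data of $X^j$ converge strongly to $(U_0,J_0)$, so $X^j$ converges to a solution $X^\star$ with these data. By Lemma \ref{lem:dep}(1), $\cE_\infty(X^j)\to\cE_\infty(X^\star)=\cV_0$. Hence Lemma \ref{lem:dep}(2) applies. If $J_\infty,\iota_\infty,\lambda_{i,\infty}$ denote the long-time limits for $X^\star$, then
\begin{equation}\label{eq:unif}
\sup_{t\ge T}\Big(\|\tilde J-J_\infty\|+\|\iota-\iota_\infty\|+\sum_i\|\lambda_i-\lambda_{i,\infty}\|\Big)\to0 .
\end{equation}

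The $\lambda_{i,\infty}$ are the eigenvalues of $J_\infty$, and $(J_\infty)_{33}$ is one of them at almost every point. Also $\int\iota_\infty\lambda_{1,\infty}=\int_E\lambda_{1,0}$. If $(J_\infty)_{33}=\lambda_{1,\infty}$ held almost everywhere on $\{\iota_\infty=1\}$, then \eqref{eq:Einf} would give the conclusion of the proposition. So there is $m\in\{2,3\}$ for which the set
\[
A=\{\iota_\infty=1,\ J_\infty e_3=\lambda_{m,\infty}e_3\}
\]
has positive measure. Put $\varpi=\lambda_{1,\infty}-\lambda_{m,\infty}$, and note that $\varpi\ge c$ on $A$. Since $c\,\iota\,|q_m\times e_3|\le|(\bar J-\lambda_m)e_3|$, we deduce from \eqref{eq:unif} that
\begin{equation}\label{eq:vert}
\sup_{t\ge T}\|q_m\times e_3\|_{L^2(A)}\to0 .
\end{equation}

\smallskip\noindent\textbf{Step 3: The oscillation stays at scale $\ell$.}
We claim that for every $\eta>0$ there is $r>1$ such that, for all large $j$,
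\begin{equation}\label{eq:tight}
\|w(T)-G_{\ell/r}*w(T)\|^2\le3\eta,\qquad \|G_{r\ell}*w(T)\|^2\le3\eta .
\end{equation}
By Proposition \ref{prop:osc} and Lemmas \ref{lem:torque} and \ref{lem:dep}(2), we can fix $S$ such that $|\cN_{r'}(w(T))-\cN_{r'}(w(S))|\le\eta$ for all $r'>0$ and all large $j$. Initially we have $\cN_{r'\ell}(w(0))=\cN_{r'}(w_1)$. Choose an integer $n_0\ge1$ with $\cN_{2^{-n_0}}(w_1)\le\eta$ and $\cN_{2^{n_0}}(w_1)\ge1-\eta$.

By Lemma \ref{lem:square} there is an integer $n_1$, independent of $j$, such that
$|\cN_{2^n\ell}(w(S))-\cN_{2^n\ell}(w(0))|\le\eta$
for all but at most $n_1$ integers $n$. Take $r=2^{n_0+n_1}$. Monotonicity in the scale gives $\cN_{\ell/r}(w(T))\le3\eta$ and $\cN_{r\ell}(w(T))\ge1-3\eta$. Now \eqref{eq:tight} follows from \eqref{eq:N}.

\smallskip\noindent\textbf{Step 4: Rescaling.}
Introduce the slow time $s=\ell^2(t-T)$. Lemma \ref{lem:torque} and \eqref{eq:choice} give
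\begin{equation}\label{eq:slow}
\int_0^\infty\cI\,ds\lesssim\ell^2\eps^2 .
\end{equation}
Proposition \ref{prop:osc} and \eqref{eq:choice} give $\cN_\ell(J(t))\lesssim\eps^2+\cB(t)$ for $t\ge T$. Since $\cB^2\le2\cI$ and $\ell\le\eps$, we obtain, uniformly in $S\ge0$,
\begin{equation}\label{eq:bounds}
\int_S^{S+1}\|\delta_{\ell h}J\|^2ds\lesssim\eps^2(1+|h|^2),\qquad \int_0^\infty\|\delta_{\ell h}\theta\|^2ds\lesssim\eps^2\ell^4|h|^2 .
\end{equation}

Consider the passive fields
\[
P=w\,(q_1\otimes q_m+q_m\otimes q_1),\qquad z=w\,q_m\times q_1,
\]
and the following functions of $(s,x,h)$:
\[
Y^j=\frac{\delta_{\ell h}J(x):P(x)}\eps,\qquad Z^j=\frac{\delta_{\ell h}a(x)\cdot z(x)}\eps,\qquad \Xi^j=\frac{\delta_{\ell h}\theta(x)\cdot z(x)}{\eps\ell^2}.
\]
Let $\mathcal Y=L^2(\T^3\times\R^3,(1+|h|)^{-6}dx\,dh)$. By \eqref{eq:bounds}, these functions converge weakly in $L^2(0,S;\mathcal Y)$, for every $S$, to limits $Y,Z,\Xi$. Furthermore
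\begin{equation}\label{eq:Ybdd}
\sup_{S\ge0}\int_S^{S+1}\|Y\|_{\mathcal Y}^2\,ds<\infty .
\end{equation}

If $q_m=\pm e_3$ and $B$ is symmetric, then $(e_3\times Be_3)\cdot z=w\,Bq_m\cdot q_1=\frac12B:P$. In general the two sides differ by $O(|B|\,|q_m\times e_3|)$. Taking $B=\eps^{-1}\delta_{\ell h}J$ and using \eqref{eq:vert} and \eqref{eq:bounds}, we conclude that
\begin{equation}\label{eq:ZY}
Z=\tfrac12Y\qquad\text{for }x\in A .
\end{equation}

At $s=0$, the second bound in \eqref{eq:choice} and the identity $H:P=2\iota w$ give
\begin{equation}\label{eq:Y0}
Y^j(0)=2\iota w\,\delta_{\ell h}w+o(1)\qquad\text{in }\mathcal Y .
\end{equation}
Let $Y_0$ be the weak limit of $Y^j(0)$.

\smallskip\noindent\textbf{Step 5: The limit of the equation for $J$.}
Let $\mathcal S_0$ be the class of real functions $K$ on $\R^3$ with $\hat K\in C_c^\infty(\R^3\setminus\{0\})$. These functions have mean zero. Fix $K\in\mathcal S_0$ and $\chi\in C^\infty(\T^3)$. We apply \eqref{eq:avg1} and \eqref{eq:cancel} to $\rho=J(x+h):P(x)$, with the kernel $\ell^{-3}K(\cdot/\ell)$, and divide by $\eps$. This gives
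\[
\dd{(Y^j(s)-Y^j(0))\chi K}=\int_0^s\frac{\dd{\chi K\,[\delta_{\ell h}\Theta,J(x+\ell h)]:P(x)}}{\eps\ell^2}\,ds'+O\big(\eps+\eps^{-1}\cB(t)\big).
\]
The error tends to zero in $L^2_{loc}(ds)$ by \eqref{eq:slow}. By \eqref{eq:bounds} we may replace $J(x+\ell h)$ by $\bar J(x)$, at the cost of a further error $O(\eps)$ on bounded intervals of $s$.

For any vector $\theta'$ with associated matrix $\Theta'$,
\[
[\Theta',\bar J]:P=2w(\lambda_1-\lambda_m)\,q_m\cdot(\theta'\times q_1)=-2(\lambda_1-\lambda_m)\,\theta'\cdot z .
\]
Using \eqref{eq:unif} to pass to the limit, we find that for almost every $s$,
\begin{equation}\label{eq:lim1}
\dd{Y(s)\chi K}=\dd{Y_0\chi K}-2\int_0^s\dd{\Xi\,\varpi\chi K}\,ds' .
\end{equation}

\smallskip\noindent\textbf{Step 6: The limit of the equation for $\theta$.}
The symbol $L(k)=\alpha\,k\otimes k+\gamma(|k|^2I-k\otimes k)$ is even, and it is positive definite for $k\ne0$. Define
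\[
g(k)=\tfrac12\big((L(k)^{-1})_{11}+(L(k)^{-1})_{22}\big)>0,
\]
and let $g(D)$ be the corresponding Fourier multiplier, which preserves $\mathcal S_0$. Let $\Phi$ be the symmetric matrix kernel with $\hat\Phi=L(k)^{-1}\hat K$. Its entries lie in $\mathcal S_0$.

Take $\beta\in C_c^\infty(0,\infty)$. We test \eqref{eq:theta} against $\beta(s)\psi$, with respect to $ds$, where
\[
\psi(t,y)=\int\Phi(h)\,(\chi z)(t,y-\ell h)\,dh .
\]
Since $z$ is passive, we have
\[
|\psi|\lesssim1,\qquad|\nabla\psi|\lesssim\ell^{-1},\qquad\|\partial_t\psi\|\lesssim1+\ell^{-1}\|U\| .
\]
After an integration by parts, the term $D_t(J\theta)$ and the right side of \eqref{eq:theta} therefore contribute at most
\[
C\int_{\operatorname{supp}\beta}\big(\|U\|_{H^1}+\ell^{-1}\|U\|^2\big)\,ds\lesssim\ell\eps,
\]
by \eqref{eq:slow}. Also $\langle L\theta,\psi\rangle=\eps\dd{\Xi^j\chi K}$. Hence
\begin{equation}\label{eq:ell}
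\int\beta\,\dd{\Xi^j\chi K}\,ds+\frac{\sigma^2}\eps\int\beta\,\dd{\chi\,a(x+\ell h)\cdot\Phi(h)z(x)}\,ds\to0 .
\end{equation}

We now average over the fast rotation. Expand $R(t)^T\Phi R(t)=\sum_{|n|\le2}e^{in\sigma t}\Phi_n$. The second bracket in \eqref{eq:ell} equals $\sum_ne^{in\sigma t}I_n(t)$, where
\[
I_n=\dd{\chi\,\tilde a(x+\ell h)\cdot\Phi_n(h)\tilde z(x)}.
\]
The entries of $\tilde a$ and $\tilde z$ are slow. Thus $|I_n|\lesssim1$, and \eqref{eq:two} and \eqref{eq:L1} give $|dI_n/dt|\lesssim\|U\|_{H^1}$. For $n\ne0$, an integration by parts in $t$ and \eqref{eq:slow} yield
\[
\int\beta\,e^{in\sigma t}I_n\,ds=O(\ell^2+\ell\eps)=o(\eps).
\]
The mean is $\Phi_0=\diag(g(D)K,\,g(D)K,\,\Phi_{33})$. Since $a$ is horizontal and $g(D)K$ has mean zero, $I_0=\eps\dd{Z^j\chi\,g(D)K}$. So \eqref{eq:ell} shows that for almost every $s$,
\begin{equation}\label{eq:lim2}
\dd{\Xi\,\chi K}=-\sigma^2\dd{Z\chi\,g(D)K}.
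\end{equation}

\smallskip\noindent\textbf{Step 7: The contradiction.}
By density, \eqref{eq:lim1} and \eqref{eq:lim2} hold for all $\chi\in L^\infty(\T^3)$. If $\chi$ vanishes outside $A$, we may combine them with \eqref{eq:ZY} to obtain
\[
\dd{Y(s)\chi K}=\dd{Y_0\chi K}+\int_0^s\dd{Y\,\sigma^2\varpi\chi\,g(D)K}\,ds' .
\]
This is the weak form of $\partial_sY=\sigma^2\varpi\,g(D)Y$ on $A$, an equation for which every nonzero frequency grows.

To exploit this, fix $K\in\mathcal S_0$ and set $c_n(s)=\dd{Y(s)\mathbf 1_A(\sigma^2\varpi)^ng(D)^nK}$. Then $c_n'=c_{n+1}$ and $|c_n(s)|\le C^{n+1}\|Y(s)\|_{\mathcal Y}$. It follows that $\sum_n(-s)^nc_n(s)/n!$ is constant in $s$. In other words, for almost every $s$,
\[
\dd{Y_0\mathbf 1_AK}=\dd{Y(s)\,\mathbf 1_A\,e^{-s\sigma^2\varpi g(D)}K}.
\]
We have $\varpi\ge c$ on $A$, and $g$ is bounded below on the support of $\hat K$. So the test function on the right decays exponentially in $L^2((1+|h|)^6dx\,dh)$ as $s\to\infty$. By \eqref{eq:Ybdd} we conclude that $\dd{Y_0\mathbf 1_AK}=0$.

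The function $y_0(h)=\int_AY_0(x,h)\,dx$ is bounded, by \eqref{eq:Y0}, and we have shown that it annihilates $\mathcal S_0$. Its Fourier transform is therefore supported at the origin, and so $y_0$ is constant. On the other hand, \eqref{eq:unif}, \eqref{eq:Y0} and \eqref{eq:tight} give
\[
0=\int y_0\,(G_{1/r}-G_r)\,dh=2\lim_j\big\langle\mathbf 1_Aw(T),\,(G_{\ell/r}-G_{r\ell})*w(T)\big\rangle\ge2\big(|A|-2\sqrt{3\eta}\big).
\]
Since $|A|>0$, this is false for small $\eta$.
\end{proof}

\section{The category argument}\label{sec:baire}

Set $\cE_{\min}=-\sigma^2\Lambda_1/2$. By \eqref{eq:Einf}, homogeneous data satisfy $\cV\ge\cE_{\min}$, with equality exactly when all of their weak solutions converge to ground states.

\begin{prop}[Density]\label{prop:dense}
Let $U_0\in\HH$, $J^\circ\in L^\infty(\T^3;\cO)$ and $0<\eta<\min(1,\Lambda_1)$. There is $J_0\in L^\infty(\T^3;\cO)$ such that
\[
\|J_0-J^\circ\|_{L^\infty}\le\eta\qquad\text{and}\qquad\cV(U_0,J_0)\le\cE_{\min}+C\eta,
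\]
where $C$ depends only on $\sigma$ and $\Lambda$.
\end{prop}

\begin{proof}
We omit $U_0$ from the notation. Matrices carry the Frobenius norm.

\smallskip\noindent\textbf{Step 1: Relaxation.}
Let $\Sigma=\{B\in\cO:|B-\Lambda|\le\eta\}$, and let $\mathcal K$ be its convex hull. We claim that $\mathcal K$ has nonempty interior in the affine space of symmetric matrices with trace $\operatorname{tr}\Lambda$. Otherwise there is a nonzero traceless symmetric $B$ for which $Q\mapsto B:Q\Lambda Q^T$ is constant near the identity. By analyticity this function is then constant on $SO(3)$. But if $b_1\ge b_2\ge b_3$ are the eigenvalues of $B$, it takes the values $\sum b_i\Lambda_i$ and $\sum b_i\Lambda_{4-i}$, which differ by $(b_1-b_3)(\Lambda_1-\Lambda_3)>0$.

We can therefore choose a matrix $B'$ and $c>0$ such that every matrix in that affine space within distance $2c$ of $B'$ lies in $\mathcal K$ and has both eigenvalue gaps at least $c$. Write $J^\circ=Q\Lambda Q^T$ with $Q:\T^3\to SO(3)$ measurable, and set
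\[
J'=QB'Q^T,\qquad \cC=\{QBQ^T:B\in L^\infty(\T^3;\mathcal K)\}.
\]
We give $\cC$ the weak topology of $L^2$, in which it is compact and metrizable. Its elements satisfy $\Lambda_3I\le J\le\Lambda_1I$ and $|J-J^\circ|\le\eta$. The function $\cV$ is bounded on $\cC$, and it is upper semicontinuous by Lemma \ref{lem:dep}.

\smallskip\noindent\textbf{Step 2: Selection of a point.}
For $M>0$ let $\mathcal F(J)=\cV(J)+M\|J-J'\|^2$. We claim that there is $J^*\in\cC$ at which $\mathcal F$ is lower semicontinuous and which satisfies $\mathcal F(J^*)\le\mathcal F(J')+1$.

Put $\cU_0=\cC$. Given a nonempty open set $\cU_{n-1}$, choose $J_n\in\cU_{n-1}$ with $\mathcal F(J_n)\le\inf_{\cU_{n-1}}\mathcal F+2^{-n}$. Then choose an open neighbourhood $\cU_n$ of $J_n$, of diameter at most $2^{-n}$, such that
\[
\overline{\cU_n}\subset\cU_{n-1}\qquad\text{and}\qquad\cV\le\cV(J_n)+2^{-n}\ \text{ on }\cU_n .
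\]
The numbers $m_n=\inf_{\cU_n}\mathcal F$ satisfy $m_{n-1}\le m_n\le m_{n-1}+2^{-n}$. The $J_n$ converge to a point $J^*$ that lies in every $\cU_n$. Hence $\cV(J^*)\le\cV(J_n)+2^{-n}$, and the weak lower semicontinuity of the norm gives
\[
\mathcal F(J^*)\le\liminf_n\mathcal F(J_n)=\lim_nm_n\le\mathcal F(J')+1 .
\]
Any sequence converging to $J^*$ eventually lies in each $\cU_n$. Along it, therefore, $\liminf\mathcal F\ge\lim_nm_n\ge\mathcal F(J^*)$. This proves the claim.

\smallskip\noindent\textbf{Step 3: The selected point has small final energy.}
By Step 2, $M\|J^*-J'\|^2\le1+\sup_\cC\cV-\inf_\cC\cV$. Fix $M$ so large that the set $E=\{|J^*-J'|\le c\}$ has measure at least $1-\eta$. Define $H_0$ by \eqref{eq:H}, using an eigenframe of $J^*$. This field is traceless, and $|H_0|=2\cdot\mathbf 1_E$.

For $\eps\le c/2$ the fields $J^*+\eps w_NH_0$ belong to $\cC$ and converge weakly to $J^*$ as $N\to\infty$. Moreover
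\[
\|J^*+\eps w_NH_0-J'\|^2\to\|J^*-J'\|^2+4\eps^2|E| .
\]
The lower semicontinuity of $\mathcal F$ at $J^*$ thus gives
\[
\liminf_{N\to\infty}\cV(J^*+\eps w_NH_0)\ge\cV(J^*)-4M\eps^2 .
\]
So Proposition \ref{prop:amp} applies to $J^*$, with $5M$ in place of $M$. The largest eigenvalue of $J^*$ is at least $\Lambda_1-\eta$ everywhere, and we obtain
\[
\cV(J^*)\le-\frac{\sigma^2}2(1-\eta)(\Lambda_1-\eta)\le\cE_{\min}+C\eta .
\]

\smallskip\noindent\textbf{Step 4: Return to homogeneous data.}
Every $\mathcal K$-valued field is a weak limit of $\Sigma$-valued fields. To see this, replace it by its averages over small cubes, write each average as a convex combination of points of $\Sigma$, and subdivide the cube in the corresponding proportions. Hence $J^*$ is a weak limit of $\cO$-valued elements of $\cC$. By the upper semicontinuity of $\cV$, one of these satisfies $\cV\le\cV(J^*)+\eta$, and we take it as $J_0$.
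\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Lemma \ref{lem:dep}, the sets $\{\cV<\cE_{\min}+1/n\}$ are open in $\HH\times\mathcal X$. Their intersection is the set of data in the theorem. By Baire's theorem, both assertions follow once we show that, for each fixed $U_0$, each of these sets is dense in $\mathcal X$. For $L^2(\T^3;\cO)$ and $L^\infty(\T^3;\cO)$ this is Proposition \ref{prop:dense}.

Now let $J^\circ$ be continuous, and take $J_0$ from Proposition \ref{prop:dense} with $\eta$ small. Let $\pi$ be the nearest-point projection onto the compact manifold $\cO$, which is smooth near $\cO$. For small $r$, the field $G_r*J_0$ is uniformly within $2\eta$ of $J^\circ$. Thus $\pi(G_r*J_0)$ is smooth and uniformly within $4\eta$ of $J^\circ$, and it converges to $J_0$ in $L^2$ as $r\to0$. By upper semicontinuity, $\cV(U_0,\pi(G_r*J_0))\le\cE_{\min}+(C+1)\eta$ for small $r$. This proves density in $C(\T^3;\cO)$.
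\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $X$ be a ground state. Let $X^n$ be homogeneous weak solutions whose data converge to $X(0)$ in $L^2$. For all $t$,
\[
\cE_{\min}+\tfrac12\min(1,\Lambda_3)\|U^n(t)\|^2\le\cE^n(t)\le\cE^n(0),\qquad\text{and}\qquad\cE^n(0)\to\cE_{\min}.
\]
Therefore $\sup_t\|U^n(t)\|\to0$ and $\cE_\infty(X^n)\to\cE_{\min}$. Any subsequential limit given by Proposition \ref{prop:comp} has $U=0$, and so it equals $X$. Lemma \ref{lem:dep}(2) then gives $\sup_t\|J^n(t)-J(t)\|\to0$. This proves stability.

Suppose instead that $X$ is a homogeneous energetic equilibrium which is not a ground state. Theorem \ref{thm:gen}, with $U_0=0$ and $\mathcal X=L^\infty(\T^3;\cO)$, provides the sequence $J_0^n$. The corresponding solutions satisfy
\[
\liminf_{t\to\infty}\|J^n(t)-J(t)\|\ge\|\Lambda_1-(J_\infty)_{33}\|>0,
\]
and this lower bound does not depend on $n$. Hence $X$ is not stable.
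\end{proof}

\begin{remark}
Since every ground state is stable, any closed subset of $\HH\times L^2(\T^3;\cO)$ that attracts a dense set of data contains all of the ground states. Together with Theorem \ref{thm:gen}, this shows that the ground states form exactly the generic limit set in the sense of Milnor \cite{Mil85}. In particular, in the oblong case the phase $\varphi$ must be allowed to depend on $x$.
\end{remark}

\begin{remark}\label{rmk:ode}
For the oblong equilibrium $X_{eq}$, the perturbations can be taken small in every $C^k$ norm. Let $U_0=0$, and let $J_0\in\cO$ be any constant matrix other than $\diag(\lambda,\lambda,\nu)$. The associated ordinary differential equation provides a smooth, spatially constant solution, which is global by the energy identity. By Theorem \ref{thm:conv} and \eqref{eq:Einf}, its limit satisfies $(J_\infty)_{33}\ge(J_0)_{33}>\nu$. Hence $(J_\infty)_{33}=\lambda$, and the limit is a ground state.
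\end{remark}

\appendix
\section{Existence and compactness of weak solutions}\label{app}

We prove Proposition \ref{prop:comp} by the standard method for density-dependent fluids; see \cite[Chapter 2]{Lio96}.

\smallskip\noindent\textbf{Step 1: Compactness.}
The energy inequality bounds $U^n$ in $L^\infty L^2\cap L^2H^1$, so a subsequence converges weakly to some $U$. By \eqref{eq:cons}, the pairings of $u^n$, $J^n\omega^n$ and $J^n$ with any fixed smooth test field are equicontinuous in time. Along a further subsequence, these three sequences therefore converge weakly in $L^2$, locally uniformly in $t$. Hence they converge strongly in $C([0,T];H^{-1})$ for every $T$. Call the limit of the last one $J$.

The product of a sequence converging strongly in $C([0,T];H^{-1})$ with one converging weakly in $L^2(0,T;H^1)$ converges in distributions to the product of the limits. So $J^n\omega^n$ has the limit $J\omega$, and we can pass to the limit in \eqref{eq:cons}. For the same reason,
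\[
\int_0^T\!\!\int_{\T^3}\big(|u^n|^2+J^n\omega^n\cdot\omega^n\big)\to\int_0^T\!\!\int_{\T^3}\big(|u|^2+J\omega\cdot\omega\big).
\]
Expanding the squares, we find that $\int_0^T\!\int_{\T^3}\big(|u^n-u|^2+J^n(\omega^n-\omega)\cdot(\omega^n-\omega)\big)\to0$. Since $J^n\ge c_0I$, it follows that $U^n\to U$ in $L^2_{loc}L^2$.

The limit $J$ is passive, so it is strongly continuous in time. Hence $\omega=J^{-1}(J\omega)$ is weakly continuous, and the initial values are attained.

The energy is affine in $J$. Therefore $\cE^n(0)\to\cE(0)$, and along a subsequence $\cE^n(t)\to\cE(t)$ for almost every $t$. The energy inequality passes to the limit for $s=0$ and almost every $s$, and for almost every $t\ge s$. It extends to all $t\ge s$ because $\cE$ is lower semicontinuous in time.

\smallskip\noindent\textbf{Step 2: Passive fields.}
Let $F^n$ be as in the statement. As in Step 1, every subsequence has a further subsequence that converges weakly in $L^2$, locally uniformly in time. By uniqueness, the limit is the passive field $F$ with the limiting initial value. The $L^2$ norms are conserved, so
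\[
\|F^n(t)-F(t)\|^2=\|F^n(0)\|^2+\|F(0)\|^2-2\langle F^n(t),F(t)\rangle .
\]
Since $F([0,T])$ is compact in $L^2$, the right side tends to zero uniformly on $[0,T]$.

\smallskip\noindent\textbf{Step 3: Existence.}
Let $\Pi_n$ be the orthogonal projection onto the space $\HH_n$ of trigonometric polynomials in $\HH$ of degree at most $n$. For $U\in C([0,T];\HH_n)$, let $J[U]$ be the solution of $D_tJ=[\Omega,J]$ with the smooth initial value $G_{1/n}*J_0$, obtained by the method of characteristics. It satisfies $c_0I\le J[U]\le c_0^{-1}I$. On bounded sets, the map $U\mapsto J[U]$ is Lipschitz into $L^\infty((0,T)\times\T^3)$. Consider the problem
\[
\Pi_n\big(D_tu,\ JD_t\omega+\omega\times J\omega\big)+\cA U=0,\qquad J=J[U],\qquad U(0)=\Pi_nU_0 .
\]
The matrix multiplying $\partial_tU$ is uniformly positive definite on $\HH_n$, so Picard iteration gives a local solution. Testing with $U$ gives $\cE'=-\cD$. This bounds $U$, and the solution is therefore global.

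These approximate solutions satisfy \eqref{eq:cons} when it is tested against any fixed trigonometric polynomial in $\HH$, provided that $n$ is large. Such test fields are dense, so Step 1 applies to the approximate solutions and produces a weak solution. \qed

\end{document}
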